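\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=(\alph*),itemsep=4pt}
\setlist[itemize]{label=$\triangleright$,itemsep=4pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator{\dist}{dist}

\title[Sprinkling and the free uniform spanning forest]{Sprinkling and the connectivity of the free uniform spanning forest}
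\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The uniform spanning forest of $\Z^5$ has infinitely many trees, but it becomes connected when every edge is added independently with an arbitrarily small probability. Pete and Tim\'ar found that the free uniform spanning forest also has infinitely many trees in certain products of a $k$-regular tree with a finite graph. They left open whether such a \emph{sprinkling} connects it there, and whether two of its trees touch in only finitely many places. We answer both questions for all sufficiently large $k$. Any two trees touch finitely often, and the forest stays disconnected under sprinkling with probability up to $(1-o(1))k^{-1/2}$.

We then show that every finitely generated nonamenable group has a Cayley graph with the same two properties, even when the expected number of sprinkled edges at a vertex is a positive power of the degree. Hence a finitely generated group is amenable if and only if every sprinkling connects the free uniform spanning forest in all of its Cayley graphs.
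\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about how far the free uniform spanning forest of an infinite graph is from being connected. We measure this by adding an independent Bernoulli percolation of small density, and asking whether the result is connected.

\subsection*{Spanning forests and sprinkling}

The \emph{free uniform spanning forest} $\FF$ is the limit of uniform spanning trees along an exhaustion of the graph by finite connected subgraphs~\cite{BLPS}. Write $\BB_\eps$ for an independent Bernoulli bond percolation with parameter $\eps$. For two close relatives of $\FF$, the effect of adding $\BB_\eps$ to the forest on a Cayley graph has long been understood. The free \emph{minimal} spanning forest always becomes connected~\cite[Theorem~1.3]{LPS}. The \emph{wired} uniform spanning forest stays disconnected for small $\eps$ whenever the group is nonamenable~\cite[Theorem~13.7]{BLPS}. The latter result covers $\FF$ when the first $\ell^2$-Betti number of the group vanishes, since the free and wired forests then agree. It gives no such conclusion when that number is positive, as it is for nonamenable virtually free groups.

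Pete and Tim\'ar~\cite[Theorem~1.1]{PT} proved that $\FF$ has infinitely many trees in the Cartesian product $\T^k\times H$. Here $\T^k$ is the $k$-regular tree, $H$ is a finite connected $d$-regular transitive graph on more than $k^{5/2}$ vertices, and $k$ is large in terms of $d$. Their introduction records two questions about these graphs as open:
\begin{enumerate}
\item\label{q1} Is $\FF\cup\BB_\eps$ connected for every $\eps>0$?
\item\label{q2} Do any two trees of $\FF$ touch at only finitely many places?
\end{enumerate}
For the clusters of Bernoulli percolation on nonamenable Cayley graphs, the analogue of~\ref{q2} is a theorem of Tim\'ar~\cite{Timar}.

\subsection*{Forests that stay disconnected}

We show that for large $k$ the answer to~\ref{q1} is no and the answer to~\ref{q2} is yes. It is enough that $H$ have at least a constant times $\sqrt{k}$ vertices, and $H$ need not be transitive. The phenomenon is also not tied to products: it occurs in some Cayley graph of every finitely generated nonamenable group, whatever its $\ell^2$-Betti numbers.

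Both results come from one estimate. The probability that $\FF$ contains a given path is at most the product of the effective resistances of its edges. When these resistances are small compared with the reciprocal of the spectral radius of the adjacency operator, one can sum over all paths. Summing over paths against the spectral radius is a method of Benjamini and Schramm for Bernoulli percolation~\cite{BS}, and the boundedness condition that we use is modelled on the one studied by Hutchcroft~\cite{Hutchcroft}. What has to be supplied here is control of the \emph{free} resistances, which a spectral gap alone does not provide: on a tree they all equal $1$.

Part of the interest in~\ref{q1} comes from the theory of cost. One can ask whether $\FF$ can always be connected by \emph{some} invariant percolation of small density~\cite[Question~10.12]{LP}. We do not answer that question, because it allows the added edges to be strongly dependent. On Kazhdan groups, for instance, independent sprinkling fails while a more elaborate percolation succeeds~\cite{HP}.

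Two recent results suggest a different obstruction to sprinkling. The forest $\FF$ is a factor of i.i.d.~\cite{OpenAI}, and there are graphings whose connected spanning subgraphs do not approximate the cost~\cite{BGV}. That obstruction cannot apply to $\T^k\times H$, which has a factor of i.i.d.\ spanning tree: choose a random spanning tree in each copy of $H$, and one random edge above each edge of $\T^k$. We use neither result.

\subsection*{Outline}

\begin{itemize}
\item Section~\ref{secprelim} collects the facts on resistances and spanning forests that we need, and introduces spread subgraphs.
\item Section~\ref{seccriterion} gives a criterion for a spread subgraph to have infinitely many clusters, any two of which touch finitely often (Theorem~\ref{criterion}).
\item Section~\ref{secproducts} treats $\T^k\times H$. We answer the two questions of Pete and Tim\'ar (Theorem~\ref{product} and Corollary~\ref{ptcor}), and then examine what happens for larger $\eps$ (Propositions~\ref{order} and~\ref{connected}).
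\item Section~\ref{secgroups} treats arbitrary nonamenable groups (Theorem~\ref{groups}) and deduces the characterization of amenability (Corollary~\ref{amenability}).
\end{itemize}

\subsection*{Relevant background}

The reader should know the basic theory of electrical networks and uniform spanning trees, as presented in~\cite{LP}. We state the standard results where we use them.

\subsection*{Notation and terminology}

Throughout, $G=(V,E)$ is an infinite connected simple graph of bounded degree, with graph distance $\dist$. A subgraph $\omega$ is identified with its set of edges, and its \emph{clusters} are the components of $(V,\omega)$. We write $x\conn y$ when $x$ and $y$ lie in the same cluster.

A \emph{kernel} is a function $K:V\times V\to[0,\infty]$. Kernels are multiplied as matrices, and $\|K\|$ is the operator norm on $\ell^2(V)$. We often use that $K\le K'$ entrywise implies $\|K\|\le\|K'\|$.

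The Cayley graph of a group $\Gamma$ with respect to a finite symmetric generating set $S\not\ni1$ has edges $\{x,xs\}$ for $x\in\Gamma$ and $s\in S$.

\section{Preliminaries on spanning forests}\label{secprelim}

\subsection{Free resistances}

The \emph{energy} of a function $f:V\to\R$ is
\[
\En(f)\coloneqq\sum_{\{x,y\}\in E}(f(x)-f(y))^2 .
\]

\begin{defn}
The \emph{free resistance} $R(x,y)$ is the smallest $c\ge0$ such that
\[
(f(x)-f(y))^2\le c\,\En(f)
\]
for every $f$ of finite energy. For an edge $e=\{x,y\}$ we write $R(e)\coloneqq R(x,y)$.
\end{defn}

On a finite connected graph, the same definition gives the usual effective resistance. It is immediate from the definition that $\sqrt{R}$ satisfies the triangle inequality.

\begin{ex}\label{parallel}
Suppose that $x$ and $y$ are joined by edge-disjoint paths of lengths $\ell_1,\dots,\ell_m$. By Cauchy--Schwarz, the $i$th path contributes at least $(f(x)-f(y))^2/\ell_i$ to $\En(f)$. Therefore
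\[
R(x,y)\le\Big(\sum_{i=1}^m\frac1{\ell_i}\Big)^{-1}.
\]
\end{ex}

\subsection{Spread subgraphs}

The only quantitative property of the forest that we need is the following one. Its name is borrowed from probabilistic combinatorics.

\begin{defn}
Let $p:E\to[0,\infty)$. A random subgraph $\omega$ is \emph{$p$-spread} if
\[
\Prob(K\subseteq\omega)\le\prod_{e\in K}p(e)
\]
for every finite $K\subseteq E$.
\end{defn}

For example, $\BB_\eps$ is $\eps$-spread.

\begin{lemma}\label{union}
If $\omega$ is $p$-spread, $\omega'$ is $p'$-spread, and the two are independent, then $\omega\cup\omega'$ is $(p+p')$-spread.
\end{lemma}

\begin{proof}
If $K\subseteq\omega\cup\omega'$, then there is $J\subseteq K$ with $J\subseteq\omega$ and $K\setminus J\subseteq\omega'$. This has probability at most
\[
\sum_{J\subseteq K}\ \prod_{e\in J}p(e)\prod_{e\in K\setminus J}p'(e)=\prod_{e\in K}\big(p(e)+p'(e)\big).\qedhere
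\]
\end{proof}

Let $G_1\subseteq G_2\subseteq\cdots$ be finite connected subgraphs with union $G$, and let $\tau_n$ be a uniform spanning tree of $G_n$. The laws of the $\tau_n$ converge weakly to the law of $\FF$, which does not depend on the exhaustion, and almost surely every tree of $\FF$ is infinite~\cite{BLPS}. The next lemma is standard, and we include its short proof.

\begin{lemma}\label{forestspread}
The forest $\FF$ is $R$-spread.
\end{lemma}

\begin{proof}
Write $R_n$ for effective resistance in $G_n$. Kirchhoff's formula states that $\Prob(e\in\tau_n)=R_n(e)$. Conditioned on containing a given acyclic set of edges, the rest of $\tau_n$ is a uniform spanning tree of the graph in which those edges are contracted. Contraction does not increase resistances. Conditioning on one edge at a time therefore gives
\[
\Prob(K\subseteq\tau_n)\le\prod_{e\in K}R_n(e).
\]

It remains to see that the decreasing sequence $R_n(e)$ has limit at most $R(e)$. For $e=\{x,y\}$, choose $f_n$ on $G_n$ with energy $1$, with $f_n(y)=0$ and with $f_n(x)^2=R_n(e)$. At each fixed vertex the values $f_n$ are bounded, so a subsequence converges pointwise to some $f$. Fatou's lemma gives $\En(f)\le1$. Hence $\lim_nR_n(e)=f(x)^2\le R(e)$.
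\end{proof}

\section{Path kernels and repelling clusters}\label{seccriterion}

\subsection{The criterion}

Questions~\ref{q1} and~\ref{q2} are both decided by the following property.

\begin{defn}
A subgraph has \emph{repelling clusters} if it has infinitely many clusters and, for any two distinct clusters $C,C'$ and any $r$, only finitely many pairs $(u,v)\in C\times C'$ satisfy $\dist(u,v)\le r$.
\end{defn}

Taking $r=1$ shows that two such clusters are joined by only finitely many edges of $G$.

\begin{defn}
The \emph{path kernel} of $p:E\to[0,\infty)$ is
\[
W_p(x,y)\coloneqq\sum_{\gamma}\ \prod_{e\in\gamma}p(e),
\]
where $\gamma$ ranges over the self-avoiding paths from $x$ to $y$. For $x=y$ the only such path has length zero, so $W_p(x,x)=1$.
\end{defn}

\begin{thm}\label{criterion}
Let $\omega$ be $p$-spread, and suppose that $\|W_p\|<\infty$. Then $\omega$ almost surely has repelling clusters. Moreover, for every $x\in V$,
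\begin{equation}\label{square}
\sum_{y\in V}\Prob(x\conn y)^2\le\|W_p\|^2 .
\end{equation}
\end{thm}

\begin{proof}
Write $W\coloneqq W_p$. A union bound over self-avoiding paths gives $\Prob(x\conn y)\le W(x,y)$. Since $W$ is symmetric, $\sum_yW(x,y)^2=\|W\delta_x\|^2$, and~\eqref{square} follows.

In particular, for fixed $x$ and $\eta>0$ there are only finitely many $y$ with $\Prob(x\conn y)\ge\eta$. Given $j$, we can thus choose vertices $x_1,\dots,x_j$ one after another so that any two of them are connected with probability less than $\eta$. With probability at least $1-j^2\eta$ they lie in $j$ different clusters. As $\eta$ and $j$ are arbitrary, there are almost surely infinitely many clusters.

Now fix $x,y\in V$ and $r$. Let $Z$ be the number of pairs $(u,v)$ with $\dist(u,v)\le r$, $x\conn u$ and $y\conn v$. If $x$ and $y$ lie in different clusters, then each such pair is witnessed by two \emph{disjoint} self-avoiding paths in $\omega$, one from $x$ to $u$ and one from $y$ to $v$. We apply the spread condition to the union of these two paths. With $K_r(u,v)$ denoting the indicator of $\dist(u,v)\le r$, this gives
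\[
\mathbf{E}\big[Z\,\mathbf{1}_{\{x\not\conn y\}}\big]\le\sum_{u,v}W(x,u)\,K_r(u,v)\,W(v,y)\le\|W\|^2\,\|K_r\| .
\]
The right side is finite because $G$ has bounded degree. So $Z$ is almost surely finite on the event $x\not\conn y$. There are only countably many triples $(x,y,r)$ with $r$ an integer, which completes the proof.
\end{proof}

\subsection{A spectral bound}

The simplest way to bound the path kernel is to ignore self-avoidance.

\begin{cor}\label{spectral}
Let $A_G$ be the adjacency kernel of $G$, and let $t$ be a constant with $t\,\|A_G\|<1$. Then every $t$-spread subgraph almost surely has repelling clusters.
\end{cor}

\begin{proof}
We have $W_t\le\sum_{n\ge0}(tA_G)^n$, and this series converges in norm.
\end{proof}

This suffices for Section~\ref{secgroups}. For products it would lose a factor of $2$ in the range of $\eps$, so there we count paths more carefully.

\section{Products of a tree with a finite graph}\label{secproducts}

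In this section, $k\ge3$ and $H$ is a finite connected graph with $N\ge2$ vertices and maximum degree $d$. We take $G=\T^k\times H$. The \emph{fibre} over $u\in\T^k$ is $\{u\}\times H$. An edge of $G$ is \emph{vertical} if it lies in a fibre and \emph{horizontal} otherwise.

\subsection{Resistances in the product}

\begin{prop}\label{resistances}
Every vertical edge has free resistance at most $3/(k+3)$. Every horizontal edge has free resistance at most $1/N+2/k$.
\end{prop}

The second bound rests on the following estimate for square-summable functions on the tree. We write $\En_\T$ for the energy on $\T^k$.

\begin{lemma}\label{treelemma}
If $\phi\in\ell^2(\T^k)$ and $u,v$ are adjacent, then $(\phi(u)-\phi(v))^2\le\frac2k\,\En_\T(\phi)$.
\end{lemma}

\begin{proof}
Removing the edge $\{u,v\}$ leaves two rooted trees in which every vertex has $k-1$ children. Let $\En_u$ and $\En_v$ be the energies of $\phi$ on them.

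In the tree rooted at $u$, let $m_n$ be the average of $\phi$ over level $n$, and let $E_n$ be the energy of the $(k-1)^{n+1}$ edges between levels $n$ and $n+1$. The difference $m_n-m_{n+1}$ is the average increment along these edges, so
\[
(m_n-m_{n+1})^2\le (k-1)^{-n-1}E_n .
\]
Since $\phi\in\ell^2$, we have $m_n\to0$. Cauchy--Schwarz then gives
\[
\phi(u)^2=\Big(\sum_{n\ge0}(m_n-m_{n+1})\Big)^2\le\En_u\sum_{n\ge0}(k-1)^{-n-1}=\frac{\En_u}{k-2},
\]
and the same holds for $v$. With $\Delta\coloneqq\phi(u)-\phi(v)$, it follows that $\Delta^2\le2(\En_u+\En_v)/(k-2)$. Therefore
\[
\En_\T(\phi)=\Delta^2+\En_u+\En_v\ge\Delta^2+\frac{k-2}{2}\Delta^2=\frac k2\,\Delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{resistances}]
The endpoints of a vertical edge are joined by the edge itself and by $k$ paths of length $3$, one through each neighbouring fibre. These paths are edge-disjoint, so Example~\ref{parallel} gives the bound $(1+k/3)^{-1}$.

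Now consider a horizontal edge $\{(u,h),(v,h)\}$, and let $f$ have finite energy. Let $\bar f(w)$ be the average of $f$ over the fibre over $w$, and put $g_i(w)\coloneqq f(w,i)-\bar f(w)$ for $i\in H$.

Because $H$ is finite and connected, there is a constant $C_H$ such that $\sum_ig_i(w)^2$ is at most $C_H$ times the energy of $f$ in the fibre over $w$. Summing over $w$ shows that each $g_i$ lies in $\ell^2(\T^k)$. Since $\sum_ig_i=0$, the energy of $f$ on the horizontal edges equals
\[
N\En_\T(\bar f)+\sum_{i\in H}\En_\T(g_i).
\]
In particular, $a\coloneqq N\En_\T(\bar f)$ and $b\coloneqq\En_\T(g_h)$ satisfy $a+b\le\En(f)$. By Lemma~\ref{treelemma} and Cauchy--Schwarz,
\begin{align*}
|f(u,h)-f(v,h)|&\le|\bar f(u)-\bar f(v)|+|g_h(u)-g_h(v)|\\
&\le\sqrt{a/N}+\sqrt{2b/k}\ \le\ \sqrt{(1/N+2/k)\,\En(f)}.\qedhere
\end{align*}
\end{proof}

\subsection{Disconnectedness after sprinkling}

\begin{thm}\label{product}
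Let $\eps\in[0,1]$, and put
\[
q\coloneqq\eps+\frac1N+\frac2k,\qquad q'\coloneqq\eps+\frac3{k+3}.
\]
Suppose that
\[
q\sqrt{k-1}<1\qquad\text{and}\qquad\kappa\coloneqq\big(1-q\sqrt{k-1}\,\big)^2-dq'>0 .
\]
Then $\FF\cup\BB_\eps$ almost surely has repelling clusters, and $\sum_y\Prob(x\conn y)^2\le\kappa^{-2}$ for every vertex $x$.
\end{thm}

\begin{proof}
Let $p$ be equal to $q$ on horizontal edges and to $q'$ on vertical edges. By Lemmas~\ref{union} and~\ref{forestspread} and Proposition~\ref{resistances}, the subgraph $\FF\cup\BB_\eps$ is $p$-spread. By Theorem~\ref{criterion}, it suffices to show that $\|W_p\|\le1/\kappa$.

Consider first the kernel $D(u,v)\coloneqq q^{\dist(u,v)}$ on $\T^k$. Fix an end of the tree, and let $\pi(u)$ be the neighbour of $u$ in the direction of that end. The operator $U\phi\coloneqq\phi\circ\pi$ has norm $\sqrt{k-1}$, because every vertex has $k-1$ preimages under $\pi$. The entry $(U^iU^{*j})(u,v)$ is $1$ if $\pi^i(u)=\pi^j(v)$ and $0$ otherwise. For any $u$ and $v$, this equality holds for some $i,j$ with $i+j=\dist(u,v)$. Hence
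\[
D\le\sum_{i,j\ge0}q^{i+j}\,U^iU^{*j},\qquad\text{and so}\qquad\|D\|\le\big(1-q\sqrt{k-1}\,\big)^{-2}.
\]

A self-avoiding path in $G$ consists of horizontal segments, possibly of length zero, separated by single vertical steps. Each horizontal segment is a geodesic in a copy of $\T^k$, and so is determined by its endpoints. Writing $A_H$ for the adjacency matrix of $H$, we obtain
\[
W_p\le\sum_{j\ge0}(D\otimes I)\big(q'(I\otimes A_H)(D\otimes I)\big)^j .
\]
Since $\|A_H\|\le d$ and $\kappa>0$, the series converges in norm, and
\[
\|W_p\|\le\frac{1}{\|D\|^{-1}-dq'}\le\frac1\kappa.\qedhere
\]
\end{proof}

\begin{cor}\label{ptcor}
Let $0<\delta\le1$, and suppose that
\[
k>\frac{64\,d^2}{\delta^4},\qquad N\ge\frac{4\sqrt k}{\delta},\qquad 0\le\eps\le\frac{1-\delta}{\sqrt k}.
\]
Then $\FF\cup\BB_\eps$ almost surely has infinitely many clusters, all infinite, and any two of them touch finitely often. For $\eps=0$, this says that any two trees of $\FF$ touch finitely often.
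\end{cor}

\begin{proof}
We have $2/\sqrt k\le\delta/4$ and $\sqrt k/N\le\delta/4$, so $q\sqrt{k-1}\le1-\delta/2$. Since $k\ge9$, we also have $q'\le1/\sqrt k+3/k\le2/\sqrt k$. Therefore
\begin{equation}\label{kappabound}
\kappa\ge\frac{\delta^2}{4}-\frac{2d}{\sqrt k}>0,
\end{equation}
and Theorem~\ref{product} applies. The clusters are infinite because the trees of $\FF$ are.
\end{proof}

If $N>k^{5/2}$, as in~\cite{PT}, then the condition on $N$ follows from the condition on $k$. So Corollary~\ref{ptcor} answers questions~\ref{q1} and~\ref{q2} for every $d$ and all $k>64d^2$: it suffices to take $\delta<1$ close enough to $1$.

\begin{remark}
Under the same hypotheses, no end of $\T^k$ is an accumulation point of the projections of two different clusters. Indeed, a connected set whose projection accumulates at an end meets all but finitely many fibres along any ray to that end. Two clusters accumulating at the same end would thus come within distance $N$ of each other infinitely often.
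\end{remark}

\subsection{Denser sprinkling}

The bound~\eqref{kappabound} does not depend on $N$. In the range of Corollary~\ref{ptcor}, a vertex is therefore connected to a uniformly chosen vertex of its own fibre with probability $O(N^{-1/2})$. This fails as soon as $\eps$ exceeds $(k-1)^{-1/2}$, by an argument familiar from percolation on the product of a tree with $\Z$~\cite{GN}.

Call a fibre \emph{full} if it is connected by its own edges in $\BB_\eps$. Fibres are full independently of each other, each with probability at least $\eps^{N-1}$.

\begin{prop}\label{order}
If $\eps>(k-1)^{-1/2}$, then there is $\theta>0$, depending only on $k$ and $\eps$, such that any two vertices of the same fibre are connected in $\BB_\eps$ with probability at least $\theta$.
\end{prop}

\begin{proof}
Let the vertices be $(u,h)$ and $(u,h')$ with $h\ne h'$. The edges of $\T^k$ whose copies at both $h$ and $h'$ belong to $\BB_\eps$ form a Bernoulli percolation with parameter $\eps^2>1/(k-1)$. The cluster of $u$ in this percolation is infinite with some probability $\theta>0$. It is independent of the vertical edges, so when it is infinite it almost surely contains a vertex whose fibre is full. The two given vertices are connected through that fibre.
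\end{proof}

For fixed $d$ and large $k$, the value $k^{-1/2}$ is thus asymptotically the threshold for long-range order within large fibres. For $\eps$ close enough to $1$, the sprinkled forest is connected.

\begin{prop}\label{connected}
If $\eps^{N-1}>1-\frac1{k-1}$, then $\FF\cup\BB_\eps$ is almost surely connected.
\end{prop}

\begin{proof}
For a finite subtree $T_0\subseteq\T^k$, call a vertex of $T_0$ a \emph{boundary} vertex if it has a neighbour outside $T_0$. A path in $G$ that leaves $T_0\times H$ can only return through the fibre by which it left. Hence, for large $n$, the restriction of $\tau_n$ to $T_0\times H$ becomes connected once each boundary fibre is collapsed to a point. This property depends on finitely many edges, so almost surely $\FF$ has it for all $T_0$.

The vertices whose fibres are not full form a subcritical site percolation on $\T^k$. Given a ball in $\T^k$, add to it all the clusters of this site percolation that it meets, together with their neighbours. The result is almost surely a finite subtree $T_0$, and all its boundary fibres are full. By the first paragraph, $T_0\times H$ lies in a single cluster of $\FF\cup\BB_\eps$. The ball was arbitrary, so the claim follows.
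\end{proof}

\begin{remark}
Let $\eps_c$ be the infimum of those $\eps$ for which $\FF\cup\BB_\eps$ is almost surely connected. Under the hypotheses on $k$ and $N$ in Corollary~\ref{ptcor}, we have shown that $(1-\delta)k^{-1/2}\le\eps_c<1$. We have not proved a matching upper bound on $\eps_c$.
\end{remark}

\section{Cayley graphs of nonamenable groups}\label{secgroups}

\subsection{A generating set with small resistances}

In an arbitrary group there are no fibres to make the resistances small. We instead choose the generating set so that a fixed set of short edges lies in very many triangles.

\begin{thm}\label{groups}
Let $\Gamma$ be a finitely generated nonamenable group. There are $c\in(0,1)$ and finite symmetric generating sets $S$ of arbitrarily large size whose Cayley graphs have the following property. If $1\le m\le|S|^c$ and $0\le\eps\le|S|^{c-1}$, then the union of $m$ independent copies of $\FF$ with an independent $\BB_\eps$ almost surely has repelling clusters.
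\end{thm}

We fix a finite symmetric generating set $A\not\ni1$. For a finitely supported $\phi:\Gamma\to[0,\infty)$, let $L_\phi$ be the kernel $L_\phi(x,y)\coloneqq\phi(x^{-1}y)$, so that $L_{\phi*\psi}=L_\phi L_\psi$. For a finite set $B$ we abbreviate $L_{\mathbf 1_B}$ to $L_B$. Let $\mu$ be the uniform probability measure on $A$. Kesten's theorem~\cite{Kesten} states that nonamenability of $\Gamma$ is equivalent to
\[
\rho\coloneqq\|L_\mu\|<1 .
\]
The proof of Theorem~\ref{groups} uses the following form of an argument of Thom~\cite{Thom}.

\begin{lemma}\label{thom}
For every $n\ge1$, there is a nonempty symmetric set $B\subseteq\Gamma$, all of whose elements have $A$-length at most $n$, such that
\[
\|L_B\|\le\delta_n|B|,\qquad\text{where}\quad\delta_n\coloneqq2\,(1+n\log_2|A|)\,\rho^n .
\]
\end{lemma}

\begin{proof}
The convolution power $\mu_n\coloneqq\mu^{*n}$ is symmetric, and its nonzero values lie in $[\,|A|^{-n},1]$. Its support is therefore covered by the symmetric sets
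\[
B_j\coloneqq\{g: 2^{-j-1}<\mu_n(g)\le2^{-j}\},\qquad 0\le j\le n\log_2|A| .
\]
One of them, say $B=B_j$, has $\mu_n$-measure at least $(1+n\log_2|A|)^{-1}$. Hence $2^j\le(1+n\log_2|A|)\,|B|$. Since $\mathbf 1_B\le2^{j+1}\mu_n$, we get $\|L_B\|\le2^{j+1}\rho^n\le\delta_n|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
Take $n$ large and $B$ as in Lemma~\ref{thom}. We have $1\le\|L_B\|\le\delta_n|B|$ and $\delta_n\to0$, so $|B|\to\infty$ with $n$. We may thus assume $|B|\ge2$. Put
\[
S\coloneqq(A\cup B\cup AB\cup BA)\setminus\{1\}.
\]
This set is symmetric and generates $\Gamma$. Its elements have $A$-length at most $n+1$, and
\begin{equation}\label{size}
|B|/2\le|S|\le|A|^{n+2}.
\end{equation}
Let $G$ be its Cayley graph, whose adjacency kernel is $L_S$. From $\mathbf 1_{AB}\le\mathbf 1_A*\mathbf 1_B$ and $\mathbf 1_{BA}\le\mathbf 1_B*\mathbf 1_A$ we obtain
\begin{equation}\label{adjacency}
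\|L_S\|\le|A|+(1+2|A|)\,\|L_B\|\le4|A|\,\|L_B\|\le4|A|\,\delta_n|B| .
\end{equation}

Next we bound the resistances. Let $x\in\Gamma$ and $a\in A$. For each $b\in B\setminus\{1,a^{-1}\}$, the vertices
\[
x,\quad xab,\quad xa
\]
form a path of length $2$ in $G$, because $ab\in S$ and $b^{-1}\in S$. These paths have distinct middle vertices, so they are edge-disjoint from each other and from the edge $\{x,xa\}$. By Example~\ref{parallel},
\[
R(x,xa)\le\Big(1+\frac{|B|-2}{2}\Big)^{-1}=\frac2{|B|}.
\]
Every $s\in S$ is a product of at most $n+1$ elements of $A$. The triangle inequality for $\sqrt R$ therefore gives
\[
R(e)\le\frac{2(n+1)^2}{|B|}\qquad\text{for every edge $e$ of $G$.}
\]

Now choose $c\in(0,1)$ with $|A|^c\rho<1$, and let $m$ and $\eps$ be as in the statement. By Lemmas~\ref{union} and~\ref{forestspread} and the lower bound in~\eqref{size}, the union under consideration is $t$-spread for the constant
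\[
t\coloneqq|S|^c\,\frac{2(n+1)^2+2}{|B|}.
\]
Using~\eqref{adjacency} and the upper bound in~\eqref{size}, we find
\[
t\,\|L_S\|\le8\,|A|^{1+c(n+2)}\big((n+1)^2+1\big)\,\delta_n .
\]
The right side is a polynomial in $n$ times $(|A|^c\rho)^n$, so it is less than $1$ for all large $n$. Corollary~\ref{spectral} then applies. Finally, $|S|\ge|B|/2\to\infty$ as $n\to\infty$.
\end{proof}

\begin{ex}
For a free group of finite rank at least two, the Cayley graph of a free basis is a tree, and $\FF$ is the whole graph. By Theorem~\ref{groups}, the same group has Cayley graphs in which a hundred independent copies of $\FF$, together with a sprinkling of expected degree one hundred, still leave infinitely many clusters.
\end{ex}

\subsection{A characterization of amenability}

We end with the counterpart for the free forest of the result on the wired forest recalled in the introduction.

\begin{cor}\label{amenability}
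For an infinite finitely generated group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item\label{am1} $\Gamma$ is amenable.
\item\label{am2} In every Cayley graph of $\Gamma$ and for every $\eps>0$, the subgraph $\FF\cup\BB_\eps$ is almost surely connected.
\end{enumerate}
\end{cor}

\begin{proof}
That~\ref{am2} implies~\ref{am1} follows from Theorem~\ref{groups} with $m=1$.

The converse is known~\cite{BLPS}, and we recall why it holds. The percolation $\FF\cup\BB_\eps$ is invariant and insertion tolerant. The Burton--Keane theorem states that such a percolation on an amenable Cayley graph has at most one infinite cluster almost surely~\cite[Chapter~7]{LP}. All of its clusters are infinite, so it is connected.
\end{proof}

The quantifier over Cayley graphs in~\ref{am2} is needed, as the standard Cayley graph of a free group shows. For the wired forest, by contrast, any single Cayley graph detects nonamenability.

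\end{document}
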